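\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\let\pa\partial

\title[Super-Coulomb forces of arbitrary sign]{Particle systems with super-Coulomb forces of arbitrary sign:\\ mean-field convergence vs.~instant breakdown}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

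\begin{abstract}
A first-order system of $N$ particles on the torus $\T^d$ is studied for forces of size $|x|^{-s}$ which are more singular than the Coulomb force, $d-1<s<d+1$. If the force is attractive, the mean-field equation is a backward diffusion of order $\gamma=s+1-d$.

For $s\le d$, any odd homogeneous analytic force and any positive density of Gevrey order $1/\gamma$, the mean-field limit is shown to hold on a time interval independent of $N$, provided the particles start within $\exp(-aN^{\gamma/d})$ of a deformed lattice. For the attractive Riesz force, this precision is proved to be necessary in every dimension and for all $d-1<s<d+1$. We construct particles which start within $\exp(-o(N^{\gamma/d}))$ of the cubic lattice, stay at a macroscopic distance from the uniform density at every positive time, and collapse onto one hyperplane in a bounded time. The first result uses Gevrey norms with a shrinking radius. The second rests on a cascade of pairwise mergers which is steered backward in time through the merging instants.
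\end{abstract}

\maketitle

\section{Introduction}

Many models of aggregation, of defects in solids and of vortex motion describe a large number of particles whose velocities are sums of singular pair interactions. In practice, such a system is replaced by a transport equation for the particle density. The mean-field problem asks whether this replacement becomes exact as the number of particles grows. The answer depends on the strength of the singularity and, beyond the Coulomb singularity, also on its sign.

We consider the system
\begin{equation}\label{eq.part}
\dot X_i=\frac1N\sum_{j=1}^NK(X_i-X_j),\qquad X_i\in\T^d=\R^d/\Z^d,
\end{equation}
with empirical measure $\mu_N=\frac1N\sum_i\delta_{X_i}$. Its formal limit is
\begin{equation}\label{eq.mf}
\pa_t\rho+\operatorname{div}\big(\rho\,K*\rho\big)=0,
\end{equation}
where the convolution is a principal value if necessary. Let $K_0:\R^d\setminus\{0\}\to\R^d$ be real analytic, odd and homogeneous of degree $-s$, with
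\[
d-1<s<d+1,\qquad \gamma:=s+1-d\in(0,2).
\]
The force $K$ is the periodization
\[
K(x):=\frac12\sum_{m\in\Z^d}\big(K_0(x+m)+K_0(x-m)\big)\quad\mbox{for }x\notin\Z^d,\qquad K:=0\quad\mbox{on }\Z^d.
\]
The terms are $O(|m|^{-d-\gamma})$. A bounded shift changes the partial sum over a cube of side $R$ by $O(R^{-\gamma})$, so $K$ is periodic. The main example is the attractive Riesz force
\begin{equation}\label{eq.riesz}
K_0(x)=-\frac{x}{|x|^{s+1}}.
\end{equation}
The Coulomb force corresponds to $s=d-1$.

Two difficulties appear for \eqref{eq.riesz}. First, the Fourier mode $k$ of a perturbation of a constant density grows at a rate proportional to $|k|^\gamma$. Second, particles can collide. We call a continuous path a \emph{solution} of \eqref{eq.part} if it is differentiable and satisfies the equation at all but finitely many times. For \eqref{eq.riesz}, a solution is determined by its initial value, and it is the limit of the smooth dynamics obtained by softening the force (Lemma \ref{lem.unique}). Particles which have met stay together.

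Below the Coulomb singularity, the mean-field limit is known for forces of either sign and suitably spread initial positions, see Hauray \cite{Ha09} and Carrillo, Choi and Hauray \cite{CCH14}. At the Coulomb singularity, Goodman, Hou and Lowengrub \cite{GHL90} treated point vortices starting on a lattice. The modulated energy method of Duerinckx \cite{Du16} and Serfaty \cite{Se20}, extended in \cite{NRS22}, reaches all $s<d+1$. It requires a repulsive or Hamiltonian flow with a coercive energy and does not apply to \eqref{eq.riesz}.

Attractive forces were recently considered by Nguyen and Serfaty \cite{NS26}. In the super-Coulomb range, their Theorem 4 compares the particles with a \emph{regularized} mean-field equation on a short time interval. For $d-1<s<d$, the length of this interval is proportional to the $\gamma$-th power of the regularization scale. This leaves open whether, and under which conditions on the initial positions, \eqref{eq.mf} describes the particles for a time of order one.

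The closest positive result concerns another ill-posed problem. Caflisch and Lowengrub \cite{CL89} proved that the vortex method converges for nearly flat analytic vortex sheets in the plane if the round-off error is exponentially small. The sensitivity to round-off had been observed by Krasny \cite{Kr86}.

\subsection*{Scope of this article}

We determine the precision of the initial positions which is needed for the mean-field limit. Let $N=M^d$ and label the particles by the points $\alpha$ of the cubic lattice
\[
\Lambda_M:=\Big(M^{-1}\big(\Z+\tfrac12\big)^d\Big)\big/\Z^d.
\]
A periodic function $u$ has Gevrey order $1/\gamma\ge1$ if $|\pa^ju|\le C^{|j|+1}(j!)^{1/\gamma}$ for all multi-indices $j$. Equivalently, $|\hat u(k)|\le Ce^{-\nu|k|^\gamma}$ for some $\nu>0$. We write $W_p$ for the Wasserstein distances.

The first theorem needs no sign condition, no potential and no smallness of the data.

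\begin{theorem}\label{thm.conv}
Let $d-1<s\le d$, and let $X^0=\mathrm{id}+u^0$ be a diffeomorphism of $\T^d$ with $u^0$ periodic of Gevrey order $1/\gamma$. There are $T_0,c,C>0$ and diffeomorphisms $X(t,\cdot)$, $0\le t\le T_0$, of the same Gevrey order with $X(0,\cdot)=X^0$ such that $\rho(t):=X(t,\cdot)_\#d\alpha$ solves \eqref{eq.mf} and the following holds. Let $a>0$, let $M$ be large depending on $a$, and assume
\[
\max_{\alpha\in\Lambda_M}|X_\alpha(0)-X^0(\alpha)|\le e^{-aM^\gamma}.
\]
Then \eqref{eq.part} has no collision for $0\le t\le\min\{T_0,ca\}$, and on this interval
\[
\max_{\alpha\in\Lambda_M}|X_\alpha(t)-X(t,\alpha)|\le CM^{\gamma-2},\qquad W_\infty\big(\mu_N(t),\rho(t)\big)\le CN^{-1/d}.
\]
\end{theorem}

\begin{remark}
Every positive probability density of Gevrey order $1/\gamma$ occurs as $\rho(0)$. One takes for $X^0$ the inverse of the triangular map formed by its successive conditional distribution functions. The inverse has the same Gevrey order \cite{Ko79}.
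\end{remark}

Our main result states that a larger error can destroy the limit itself, already for the steady state $\rho\equiv1$.

\begin{theorem}\label{thm.fail}
Let $d\ge1$, $d-1<s<d+1$, and let $K_0$ be given by \eqref{eq.riesz}. There are $c,C>0$, depending only on $d$ and $s$, with the following property. For every $M=2^L$, $L\ge1$, and every $a\ge0$, system \eqref{eq.part} has a solution on $[0,\infty)$ such that
\[
\max_{\alpha\in\Lambda_M}|X_\alpha(0)-\alpha|\le e^{-aM^\gamma}
\]
and such that, for each integer $\ell\ge0$, the particles lie on at most $2^\ell$ hyperplanes $\{x_1=\mathrm{const}\}$ at all times
\[
t\ge Ca+C(\ell+1)2^{-\gamma\ell}.
\]
In particular, if $a=a_M\to0$, however slowly, then
\begin{equation}\label{eq.lower}
\liminf_{M\to\infty}W_1\big(\mu_N(t),1\big)\ge c\Big(\frac{t}{|\log t|}\Big)^{1/\gamma}\qquad\mbox{for all }0<t\le\frac12.
\end{equation}
\end{theorem}

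\begin{corollary}\label{cor.threshold}
In the setting of Theorem \ref{thm.fail}, let $\eps_M>0$ for $M=2^L$. The following are equivalent.
\begin{enumerate}
\item There is $T>0$ such that $\mu_N(t)\to1$ weakly for $0\le t\le T$, for every sequence of solutions with $\max_\alpha|X_\alpha(0)-\alpha|\le\eps_M$.
\item $\liminf_{M\to\infty}M^{-\gamma}\log(1/\eps_M)>0$.
\end{enumerate}
\end{corollary}

\begin{remark}
The failure does not depend on a convention for collisions. By Lemma \ref{lem.unique}, estimate \eqref{eq.lower} also holds for the smooth, collision-free system in which $K$ is softened at a sufficiently small distance $\eta_N>0$.
\end{remark}

\begin{remark}
Linear instability does not imply Theorem \ref{thm.fail}. In a bounded time, a fixed Fourier mode is amplified by a bounded factor, whereas the fastest modes leave the linear regime at displacements of size $1/M$. The error has to be passed through all intermediate scales by the nonlinearity. This is the scenario of finite predictability proposed by Lorenz \cite{Lo69} for turbulent flows. Cascades with summable stage durations were used by Shnirelman \cite{Sh97} and Depauw \cite{De03} to construct weak solutions. Here no force or velocity field is at our disposal, and only the instants of the mergers can be adjusted. We use them to control the low frequencies and let the high frequencies decay, a division which goes back to Lebeau and Robbiano \cite{LR95}.
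\end{remark}

\begin{remark}
We do not treat independent random initial positions. For $d<s<d+1$, we prove convergence only for the uniform density.
\end{remark}

\section{Gevrey norms}\label{sec.norms}

In this section, $\gamma\le1$ and $X^0$ is as in Theorem \ref{thm.conv}. Maps of the torus are identified with their lifts to $\R^d$. We work in weighted Wiener algebras, as Duchon and Robert \cite{DR88} did for vortex sheets.

\begin{definition}
For $\nu\ge0$, $r>0$ and a periodic function $w$, we set
\[
|w|_\nu=|w|_{\nu,0}:=\sum_{k\in\Z^d}e^{\nu|k|^\gamma}|\hat w(k)|,\qquad
|w|_{\nu,r}:=\sum_{k\in\Z^d}|k|^re^{\nu|k|^\gamma}|\hat w(k)|.
\]
For vectors and tensors, we sum over the components. The Banach space $E_\nu$ is defined by the norm $|w|_\nu+|w|_{\nu,1}$.
\end{definition}

These quantities are invariant under translations. Since $|k+l|^\gamma\le|k|^\gamma+|l|^\gamma$, we have $|vw|_\nu\le|v|_\nu|w|_\nu$.

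A loss of derivatives will be compensated by a decreasing radius, as in the Cauchy--Kovalevskaya theorem \cite{Ni77}. The following inequality is the Fourier version of one in Braukhoff \cite[Section 2]{Br19}, which builds on the time-dependent norms of Mouhot and Villani \cite{MV11}.

\begin{lemma}\label{lem.radius}
Let $\sigma>0$, $\nu(t)=\nu(t_0)-\sigma(t-t_0)\ge0$ on $[t_0,t_1]$, $w\in C^1([t_0,t_1];E_{\nu(t_0)})$ and $r\in\{0,1\}$. Then
\[
|w(t_1)|_{\nu(t_1),r}+\sigma\int_{t_0}^{t_1}|w|_{\nu(t),r+\gamma}\,dt\le|w(t_0)|_{\nu(t_0),r}+\int_{t_0}^{t_1}|\pa_tw|_{\nu(t),r}\,dt<\infty.
\]
\end{lemma}

\begin{proof}
The function $e^{\nu(t)|k|^\gamma}|\hat w(t,k)|$ is Lipschitz in $t$, and its derivative is at most $e^{\nu(t)|k|^\gamma}(|\pa_t\hat w|-\sigma|k|^\gamma|\hat w|)$. We integrate in time and sum over $k$ with the appropriate weight.
\end{proof}

Next, we compose $K_0$ with difference quotients. Let $\cP^0$ consist of the functions
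\[
\alpha\mapsto\frac{X^0(\alpha+z)-X^0(\alpha)}{|z|}=\int_0^1DX^0(\alpha+\tau z)\frac z{|z|}\,d\tau,\qquad z\ne0,
\]
and their translates.

\begin{lemma}\label{lem.comp}
There are $\nu_0,r_0,c,C>0$ with $|u^0|_{\nu_0,2}<\infty$ such that the following holds for $0\le\nu\le\nu_0$. Let $\cP_\nu$ be the set of all $p:\T^d\to\R^d$ with $|p-p^0|_\nu\le r_0$ for some $p^0\in\cP^0$. Then, for $p,\tilde p\in\cP_\nu$ and $l=0,1,2$,
\[
\min|p|\ge c,\qquad|D^lK_0(p)|_\nu\le C,\qquad|D^lK_0(p)-D^lK_0(\tilde p)|_\nu\le C|p-\tilde p|_\nu.
\]
\end{lemma}

\begin{proof}
The map $X^0$ is bi-Lipschitz on $\R^d$. Hence the functions in $\cP^0$ take values in a compact subset of $\R^d\setminus\{0\}$, and $K_0$ is holomorphic in a complex neighborhood of this set. They also satisfy uniform Gevrey bounds. Such bounds are preserved under composition with analytic functions \cite[Chapter 1]{Ro93}. Thus there are $\nu_0,R>0$ such that
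\[
|D^lK_0(p^0+\zeta)|_{\nu_0}\le C\qquad\mbox{for }p^0\in\cP^0,\ \zeta\in\mathbb C^d,\ \max_i|\zeta_i|\le R.
\]
Cauchy's formula in $\zeta$ gives $|\pa^jD^lK_0(p^0)|_{\nu_0}\le Cj!R^{-|j|}$. Consequently, the Taylor series of $D^lK_0(p)$ at $p^0$ converges in $|\cdot|_\nu$ on the ball $|p-p^0|_\nu\le R/2$, and it is bounded and Lipschitz there. We choose $r_0\le R/4$ so small that the first assertion holds. If $|p-\tilde p|_\nu\le r_0$, both functions lie in one such ball. Otherwise, the third assertion follows from the second.
\end{proof}

\section{Mean-field limit in Gevrey norms}\label{sec.conv}

We keep the assumptions of Section \ref{sec.norms}, except in Lemma \ref{lem.pert}. Let $r_1:=r_0/(2\pi)$ and
\[
\cB_\nu:=\{u\in E_\nu:\ |u-u^0|_{\nu,1}\le r_1\},\qquad0\le\nu\le\nu_0.
\]
For $u\in\cB_\nu$, $X=\mathrm{id}+u$ and $z\ne0$, the functions
\[
p_z^-:=\frac{X-X(\cdot-z)}{|z|},\qquad p_z^+:=\frac{X(\cdot+z)-X}{|z|}
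\]
belong to $\cP_\nu$. Their difference is $p_z^+-p_z^-=\Delta_zu/|z|$, where $\Delta_zu:=u(\cdot+z)-2u+u(\cdot-z)$.

For $h=1/M$, let $m_h:=h^d\sum_{z\in h\Z^d\setminus\{0\}}\delta_z$, and let $m_0$ be the Lebesgue measure. We study
\begin{equation}\label{eq.lag}
\pa_tu=F_h(u):=\int_{\R^d}J_z\,dm_h(z),\qquad J_z:=\frac{K_0(p_z^-)-K_0(p_z^+)}{2|z|^s}.
\end{equation}
Summing over large cubes and using that $K_0$ is odd, we find
\[
F_h(u)(\alpha)=\frac1N\sum_{\beta\in\Lambda_M}K\big(X(\alpha)-X(\beta)\big)\qquad\mbox{for }\alpha\in\Lambda_M.
\]
So a solution of \eqref{eq.lag} with $h>0$, restricted to $\Lambda_M$, gives an exact solution of \eqref{eq.part}. By Lemma \ref{lem.comp}, its particles keep mutual distances of at least $c/M$.

The differential of $F_h$ is
\[
\cL_h(u)w=\frac12\int\Big(DK_0(p_z^-)\big(w-w(\cdot-z)\big)-DK_0(p_z^+)\big(w(\cdot+z)-w\big)\Big)\frac{dm_h(z)}{|z|^{d+\gamma}},
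\]
and $\pa_iF_h(u)=\cL_h(u)\pa_iu$. For $h>0$, the measure $|z|^{-d-\gamma}m_h$ is finite. Hence $F_h:\cB_\nu\to E_\nu$ is bounded and Lipschitz, with constants that depend on $h$ but not on $\nu$. We need estimates which are uniform in $h$.

\begin{lemma}\label{lem.F}
Let $h>0$, $0\le\nu\le\nu_0$ and $u,v\in\cB_\nu$. Then
\begin{equation}\label{eq.F1}
|F_h(u)|_{\nu,1}\le C_1|u|_{\nu,1+\gamma}.
\end{equation}
If in addition $|u|_{\nu,2},|v|_{\nu,2}\le R$, then
\begin{equation}\label{eq.F2}
|F_h(u)-F_h(v)|_\nu\le C_R|u-v|_{\nu,\gamma},\qquad|F_h(u)-F_0(u)|_\nu\le C_Rh^{2-\gamma}.
\end{equation}
The constants do not depend on $h$ and $\nu$.
\end{lemma}

\begin{proof}
The bracket in $\cL_h(u)w$ equals
\[
-DK_0(p_z^-)\Delta_zw+\big(DK_0(p_z^-)-DK_0(p_z^+)\big)\big(w(\cdot+z)-w\big).
\]
Let $\chi_k(z):=\min\{1,|k||z|\}$. The Fourier multipliers of $\Delta_z$, of $\Delta_z/|z|$ and of the first difference are bounded by $C\chi_k^2$, $C|k|\chi_k$ and $C\chi_k$, respectively. We have $m_h(\{|z|\le r\})\le Cr^d$ for all $r>0$. A dyadic decomposition and the Cauchy--Schwarz inequality therefore give
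\[
\int\chi_k\chi_l\,\frac{dm_h(z)}{|z|^{d+\gamma}}\le C|k|^{\gamma/2}|l|^{\gamma/2}.
\]
Together with Lemma \ref{lem.comp}, this yields
\[
|\cL_h(u)w|_\nu\le C|w|_{\nu,\gamma}+C|u|_{\nu,1+\gamma/2}|w|_{\nu,\gamma/2}.
\]
Taking $w=\pa_iu$ and using $|u|_{\nu,1+\gamma/2}^2\le|u|_{\nu,1}|u|_{\nu,1+\gamma}$, we obtain \eqref{eq.F1}. Integration along the segment from $v$ to $u$ gives the first part of \eqref{eq.F2}.

For the second part, Lemma \ref{lem.comp} shows that
\begin{equation}\label{eq.J}
|J_z|_\nu\le C_R\min\{|z|^{1-s},|z|^{-1-s}\}.
\end{equation}
Moreover, with $X_\pm:=X(\cdot\pm z)$,
\begin{align*}
2\pa_{z_i}\pa_{z_j}J_z&=|z|^{-s-2}\Big(D^2K_0(p_z^-)(\pa_iX_-,\pa_jX_-)-D^2K_0(p_z^+)(\pa_iX_+,\pa_jX_+)\Big)\\
&\quad-|z|^{-s-1}\Big(DK_0(p_z^-)\pa_i\pa_jX_-+DK_0(p_z^+)\pa_i\pa_jX_+\Big).
\end{align*}
Since $|p_z^+-p_z^-|_\nu+|DX_+-DX_-|_\nu\le CR|z|$, we get $|D_z^2J_z|_\nu\le C_R|z|^{-d-\gamma}$. Now $F_h(u)$ is the midpoint rule for $F_0(u)$ with the central cube omitted. This cube contributes $O(h^{2-\gamma})$ by \eqref{eq.J}. The error on the other cubes is at most $C_Rh^2\int|z|^{-d-\gamma}dm_h=O(h^{2-\gamma})$.
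\end{proof}

The error in the initial positions is treated separately.

\begin{lemma}\label{lem.pert}
Let $d-1<s<d+1$, and let $(Z_\alpha)$ solve \eqref{eq.part} on $[0,T]$ with mutual distances at least $c_1/M$. There is $c>0$, depending only on $K_0$ and $c_1$, such that the following holds for $a>0$ and $M$ large depending on $a$. If $\max_\alpha|X_\alpha(0)-Z_\alpha(0)|\le e^{-aM^\gamma}$, then the solution $(X_\alpha)$ has no collision and satisfies $\max_\alpha|X_\alpha-Z_\alpha|\le e^{-aM^\gamma/2}$ on $[0,\min\{T,ca\}]$.
\end{lemma}

\begin{proof}
We have $|DK(x)|\le C\operatorname{dist}(x,\Z^d)^{-d-\gamma}$. By the separation of the particles, the right-hand side of \eqref{eq.part} has Lipschitz constant at most $CM^\gamma$ in the maximum norm on the ball of radius $c_1/(4M)$ around $Z(t)$. The assertion follows from Gronwall's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.conv}]
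Let $h>0$ and $\nu(t):=\nu_0-C_1t$. We solve \eqref{eq.lag} with $u^h(0)=u^0$. Suppose that $|u^h(t_0)-u^0|_{\nu(t_0),1}\le r_1/2$. Picard's theorem continues $u^h$ inside $\cB_{\nu(t_0)}$ for a time which depends on $h$ but not on $t_0$. By \eqref{eq.F1},
\[
|\pa_tu^h|_{\nu(t),1}\le C_1|u^h-u^0|_{\nu(t),1+\gamma}+C_1|u^0|_{\nu_0,2}.
\]
Lemma \ref{lem.radius} absorbs the first term. Adding up the successive steps, we obtain
\[
|u^h(t)-u^0|_{\nu(t),1}\le C_1|u^0|_{\nu_0,2}\,t.
\]
Hence there are $T_1,R>0$, independent of $h$, such that $u^h$ exists on $[0,T_1]$ with $u^h(t)\in\cB_{\nu_0/2}$ and $|u^h(t)|_{\nu_0/4,2}\le R$.

Next, we apply Lemma \ref{lem.radius} to $u^h-u^{h'}$, with $r=0$ and radius $\nu_0/4-C_Rt$. By \eqref{eq.F2},
\[
|u^h(t)-u^{h'}(t)|_{\nu_0/8}\le C\big(h^{2-\gamma}+(h')^{2-\gamma}\big)\qquad\mbox{for }t\le T_0:=\min\Big\{T_1,\frac{\nu_0}{8C_R}\Big\}.
\]
Thus $u^h$ converges uniformly, at rate $h^{2-\gamma}$, to some $u$ with $u(t)\in\cB_{\nu_0/2}$. By \eqref{eq.F2}, \eqref{eq.J} and dominated convergence, $\pa_tu=F_0(u)$.

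The map $X=\mathrm{id}+u$ is bi-Lipschitz by Lemma \ref{lem.comp}. So it is a diffeomorphism, and $\rho=X_\#d\alpha$ is smooth. In the integral $F_0(u)(\alpha)$, restricted to $\eps<|z|<1/\eps$, we substitute $y=X(\alpha-z)$. The excluded ball becomes an ellipsoid centered at $X(\alpha)$, up to $O(\eps^2)$, and the outer boundary moves by $O(1)$. As $K_0$ is odd, the limit $\eps\to0$ gives $F_0(u)=(K*\rho)\circ X$. Therefore $\rho$ solves \eqref{eq.mf}.

Finally, Lemma \ref{lem.pert} with $Z_\alpha=\alpha+u^h(t,\alpha)$ gives the estimate for the trajectories. The bound for $W_\infty$ follows by transporting the image under $X(t,\cdot)$ of each lattice cube to the corresponding particle.
\end{proof}

\section{Attractive force and collisions}\label{sec.coll}

From now on, $K_0$ is given by \eqref{eq.riesz} and $0<\gamma<2$. Let $\psi$ be smooth with $0\le\psi\le1$, $\psi=0$ near $0$ and $\psi=1$ on $[1,\infty)$. For small $\eta>0$, we set $K^\eta(x):=\psi(\operatorname{dist}(x,\Z^d)/\eta)K(x)$, and we put $K^0:=K$.

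\begin{lemma}\label{lem.unique}
Let $X$ solve \eqref{eq.part} on $[0,T]$. For the same $N$, let $X^n$ be solutions on $[0,T]$ with forces $K^{\eta_n}$, where $0\le\eta_n\to0$ and $X^n(0)\to X(0)$. Then $X^n\to X$ uniformly. In particular, $X$ is determined by $X(0)$.
\end{lemma}

\begin{proof}
Let $t_0$ be the supremum of all $t$ such that the convergence is uniform on $[0,t]$. We divide the labels into groups of particles which coincide in $X(t_0)$. Consider a solution $Z$, with $\eta$ small, in a small neighborhood of $X(t_0)$. We write $Z=\bar Z+\zeta$, where $\bar Z_i$ is the center of mass of the group of $i$.

The forces between different groups are Lipschitz and independent of $\eta$. The forces inside a group sum to zero. They do not increase $|\zeta|^2$, because $x\cdot K^\eta(x)\le0$ for small $|x|$. Hence
\[
\frac d{dt}|\zeta|^2\le C|\zeta|^2,\qquad\frac d{dt}\bar Z=U(\bar Z)+O(|\zeta|),
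\]
with a Lipschitz field $U$ and constants independent of $\eta$. Let $Z^*$ solve $\dot Z^*=U(Z^*)$ with $Z^*(t_0)=X(t_0)$. By Gronwall's lemma, there is $\eps_0>0$ such that
\[
|Z(t)-Z^*(t)|\le C|Z(t_1)-Z^*(t_1)|\qquad\mbox{for }t_0-\eps_0\le t_1\le t\le t_0+\eps_0,
\]
whenever the right-hand side is small. We apply this to $X$ and to $X^n$, let $n\to\infty$ and then $t_1\uparrow t_0$. If $t_0=0$, we take $t_1=0$. It follows that the convergence is uniform on $[0,\min\{T,t_0+\eps_0\}]$, which proves the lemma.
\end{proof}

We shall construct the solution of Theorem \ref{thm.fail} backward in time. In this direction the force is repulsive, and coinciding particles may separate at any moment. Unless stated otherwise, all constants below depend only on $d$ and $s$.

Let $2n$ divide $M$ and put $b:=2n/M\in(0,1]$. We define
\[
f(r):=b^{d-1}\sum_{m\in\Z^{d-1}}\frac{r}{(r^2+b^2|m|^2)^{(s+1)/2}}\quad\mbox{for }r>0,\qquad f(0):=0.
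\]
For $d=1$, this means $f(r)=r^{-s}$. Consider nondecreasing sequences $(x_i)_{i\in\Z}$ with $x_{i+2n}=x_i+2n$ which solve
\begin{equation}\label{eq.chain}
\dot x_i=\sum_{m\ge1}\big(f(x_i-x_{i-m})-f(x_{i+m}-x_i)\big).
\end{equation}
For $\alpha=(\alpha_1,\alpha')\in\Lambda_M$ with $i<2n\alpha_1<i+1$, we set
\begin{equation}\label{eq.embed}
X_\alpha(t):=\Big(\frac{x_i((2n)^\gamma t)}{2n},\ \alpha'\Big).
\end{equation}
Then $(X_\alpha)$ solves \eqref{eq.part} with $-K$ in place of $K$. Indeed, the tangential forces and the forces within one hyperplane cancel by reflection symmetry. Each index $i$ carries the mass $M^{1-d}/(2n)$ per site, so its hyperplane induces the normal velocity $(2n)^{\gamma-1}f(r)$ at distance $r/(2n)$.

\begin{proposition}\label{prop.f}
Uniformly in $b\in(0,1]$, we have for $r>0$ and $l\ge0$
\[
c_lr^{-\gamma-l}\le(-1)^lf^{(l)}(r)\le C_lr^{-l}f(r),\qquad f(r)\le C(r^{-\gamma}+r^{-s}).
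\]
\end{proposition}

\begin{proof}
The proof is given in Appendix \ref{app.f}.
\end{proof}

We group the particles of the chain into pairs,
\[
x_{2j}=2j+1+v_j-\frac{g_j}2,\qquad x_{2j+1}=2j+1+v_j+\frac{g_j}2,
\]
where $v$ and $g$ are $n$-periodic, $|v_j|\le\frac18$ and $0\le g_j\le\frac32$. Different pairs are then at distance at least $\frac14$. For $m\ge1$, $Q=g^2$ and $\tilde Q=\tilde g^2$, let
\begin{align*}
\Phi_m(x,Q,\tilde Q)&:=\frac12\sum_{\eps,\tilde\eps=\pm1}f\Big(2m+x+\frac{\eps g+\tilde\eps\tilde g}2\Big),\\
\Psi_m(x,Q,\tilde Q)&:=\frac1g\sum_{\eps,\tilde\eps=\pm1}\eps f\Big(2m+x+\frac{\eps g+\tilde\eps\tilde g}2\Big).
\end{align*}
The right-hand sides are smooth and even in $g$ and in $\tilde g$. For a smooth even function $\phi$, the derivative with respect to $g^2$ is $\frac12\int_0^1\phi''(\tau g)d\tau$. Hence $\Phi_m$ and $\Psi_m$ are smooth up to $Q=0$ and $\tilde Q=0$. By Proposition \ref{prop.f}, their first and second derivatives are $O(m^{-1-\gamma})$, and
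\begin{equation}\label{eq.Phi}
cm^{-2-\gamma}\le\pa_{\tilde Q}\Phi_m\le Cm^{-2-\gamma},\qquad|\pa_x\Psi_m|+|\pa_{\tilde Q}\Psi_m|\le Cm^{-2-\gamma}.
\end{equation}
With $Q_j=g_j^2$, equation \eqref{eq.chain} becomes
\begin{equation}\label{eq.vg}
\dot v_j=V_j(v,Q),\qquad\dot g_j=\begin{cases}G(g_j)+g_jH_j(v,Q)&\mbox{if }g_j>0,\\0&\mbox{if }g_j=0,\end{cases}
\end{equation}
where
\begin{align*}
V_j&:=\sum_{m\ge1}\big(\Phi_m(v_j-v_{j-m},Q_j,Q_{j-m})-\Phi_m(v_{j+m}-v_j,Q_j,Q_{j+m})\big),\\
H_j&:=\sum_{m\ge1}\big(\Psi_m(v_j-v_{j-m},Q_j,Q_{j-m})+\Psi_m(v_{j+m}-v_j,Q_j,Q_{j+m})\\*
&\hspace{8cm}-2\Psi_m(0,Q_j,Q_j)\big),\\
G(g)&:=2f(g)+2\sum_{m\ge1}\big(f(2m+g)-f(2m-g)\big).
\end{align*}
The maps $V$ and $H$ have first and second derivatives which are bounded in the maximum norm $|\cdot|_\infty$, uniformly in $n$ and $b$. They vanish if $v=0$ and all $Q_j$ are equal. Moreover, $\sum_jV_j=0$ over a period, since $\Phi_m$ is symmetric in $Q$ and $\tilde Q$.

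We have $G(1)=0$ and $G'\le-c$ on $(0,\frac32]$. Let $\kappa:=-G'(1)\in[c,C]$. The singularity of $G$ at $g=0$ is removed by the coordinate
\[
Y(g):=(1-g)\exp\int_0^g\Big(\frac1{1-r}-\frac\kappa{G(r)}\Big)dr,\qquad0\le g\le\frac32,
\]
which satisfies $Y'G=-\kappa Y$, $Y(0)=1$ and $Y(1)=0$.

\begin{proposition}\label{prop.Y}
The function $Y$ is strictly decreasing, with $Y(\frac32)\le-c$ and $c\le|Y'(1)|\le C$. Let $\Gamma$ be its inverse and put
\[
q:=\Gamma^2,\qquad P:=\Gamma\,Y'(\Gamma).
\]
We extend $\Gamma$, $q$ and $P$ by zero for $y\ge1$. Then $P$ is bounded and Lipschitz, and with $\theta:=1/(s+1)\in(0,1)$,
\[
|q^{(l)}(y)|\le C(1-y)^{\theta-l}\qquad\mbox{for }Y(\tfrac32)\le y<1,\quad l=0,1,2.
\]
All bounds are uniform in $b\in(0,1]$.
\end{proposition}

\begin{proof}
The proof is given in Appendix \ref{app.Y}.
\end{proof}

\section{On the failure of the mean-field limit}\label{sec.fail}

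We consider, for $t\ge-1$, the system
\begin{equation}\label{eq.vy}
\dot v_j=V_j(v,q(y)),\qquad\dot y_j=-\kappa y_j+P(y_j)H_j(v,q(y)),
\end{equation}
where $q$ acts componentwise. The right-hand side is continuous, and $\dot y_j=-\kappa$ whenever $y_j=1$. So each $y_j$ passes the value $1$ at most once, and it does so downward. Setting $g_j=\Gamma(y_j)$, we obtain a solution of \eqref{eq.vg} in which the $j$-th pair separates at that moment.

All initial values $y_j(-1)>1$ describe the same configuration of particles. These values are our controls. The reference solution is
\[
v=0,\qquad y_j=\bar y(t):=e^{-\kappa t}.
\]
Here all pairs separate at $t=0$, and the chain relaxes to the lattice $x_i=i+\frac12$.

\subsection{Linearized equation}

Let $y_j=\bar y+w_j$ and $z=(v,w)$. We denote the linearization of \eqref{eq.vy} at the reference solution by $\dot z=\cA(t)z$. On the modes $z_j=\hat ze^{ij\xi}$, with $\xi\in\frac{2\pi}n\Z\cap(-\pi,\pi]$, it reads
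\begin{equation}\label{eq.lin}
\dot{\hat v}=-A\hat v-iB\,q'(\bar y)\hat w,\qquad\dot{\hat w}=-\kappa\hat w+D_1\hat v+D_2\hat w.
\end{equation}
With all derivatives evaluated at $(0,q(\bar y),q(\bar y))$, the coefficients are
\begin{align*}
A&=-2\sum_{m\ge1}\pa_x\Phi_m\,(1-\cos m\xi),&
D_1&=2iP(\bar y)\sum_{m\ge1}\pa_x\Psi_m\sin m\xi,\\
B&=2\sum_{m\ge1}\pa_{\tilde Q}\Phi_m\sin m\xi,&
D_2&=-4q(\bar y)\sum_{m\ge1}\pa_{\tilde Q}\Psi_m\,(1-\cos m\xi).
\end{align*}
Here we used $Pq'=2q$. The bounds of Section \ref{sec.coll}, in particular \eqref{eq.Phi}, give
\begin{equation}\label{eq.coef}
|A|\le C|\xi|^\gamma,\qquad|B|+|D_1|+|D_2|\le C|\xi|,\qquad B=\xi\big(B_0(t)+o(1)\big)
\end{equation}
as $\xi\to0$, uniformly in $t$ and $b$, where
\[
B_0(t):=2\sum_{m\ge1}m\,\pa_{\tilde Q}\Phi_m\in[c,C].
\]
The positivity of $B_0$ comes from the convexity of $f$. It allows the separation times to act on the long waves of $v$.

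Let $\cA_\infty$ be the operator obtained by putting $\bar y=0$. By Proposition \ref{prop.Y}, we have in the operator norm of $\ell^2$
\begin{equation}\label{eq.Ainf}
\|\cA(t)-\cA_\infty\|\le C\big(|t|^{\theta-1}\mathbf 1_{|t|\le1}+e^{-ct}\big),
\end{equation}
which is integrable on $[-1,\infty)$. The change of variables from $(v,w)$ to the particle displacements $v_j\mp\Gamma'(0)w_j/2$ has bounded condition number. It turns $\cA_\infty$ into the linearization of \eqref{eq.chain} at the lattice. The latter is the symmetric convolution operator with symbol
\[
\phi\mapsto-2\sum_{m\ge1}|f'(m)|(1-\cos m\phi).
\]
The mode $\xi$ corresponds to $\phi=\xi/2$ and $\phi=\xi/2+\pi$. Hence both eigenvalues of $\cA_\infty$ on this mode are at most $-c\xi^2$.

\begin{lemma}\label{lem.control}
There are $\lambda,C>0$, independent of $n$ and $b$, with the following property. Let $v^0\in\R^n$ and $\varphi=(\varphi^1,\varphi^2):[-1,\infty)\to\R^{2n}$ satisfy
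\[
\sum_jv^0_j=0,\qquad\sum_j\varphi^1_j(t)=0,\qquad\|\varphi\|_*:=\int_{-1}^\infty e^{\lambda t}|\varphi(t)|_\infty\,dt<\infty.
\]
Then $\dot z=\cA(t)z+\varphi$ has a solution $z=S(v^0,\varphi)$, linear in $(v^0,\varphi)$, such that $v(-1)=v^0$ and
\[
\sup_{t\ge-1}e^{\lambda t}|z(t)|_\infty\le Cn^2\big(|v^0|_\infty+\|\varphi\|_*\big).
\]
\end{lemma}

\begin{proof}
{\bf Claim 1:} There is $\xi_0>0$ such that, for $0<|\xi|\le\xi_0$, system \eqref{eq.lin} has a solution with $|\hat z(t)|\le Ce^{-\kappa t/2}$ and $|\hat v(-1)|\ge c|\xi|$.

We solve
\begin{align*}
\hat v(t)&=\int_t^\infty\big(A\hat v+iBq'(\bar y)\hat w\big)d\tau,\\
\hat w(t)&=e^{-\kappa t}+\int_{-1}^te^{-\kappa(t-\tau)}\big(D_1\hat v+D_2\hat w\big)d\tau
\end{align*}
in the norm $\sup_te^{\kappa t/2}|\hat z(t)|$. The function $q'(\bar y)$ is integrable on $[-1,1]$ and bounded on $[1,\infty)$. By \eqref{eq.coef}, the integral operators have norm $O(|\xi|^\gamma+|\xi|)$. For small $\xi$, there is thus a unique solution. It satisfies $\hat v=O(|\xi|)$ and $\hat w=e^{-\kappa t}+O(|\xi|)$ in this norm. Consequently,
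\[
\hat v(-1)=i\xi\Big(\int_0^\infty B_0(t)\,q'(e^{-\kappa t})\,e^{-\kappa t}dt+o(1)\Big).
\]
We have $B_0\ge c$, $q'\le0$ and
\[
\int_0^\infty q'(e^{-\kappa t})e^{-\kappa t}dt=\frac{q(1)-q(0)}\kappa=-\frac1\kappa.
\]
This proves the claim.

{\bf Claim 2:} There is $\lambda>0$ such that, for each $v^0$ with sum zero, $\dot z=\cA z$ has a solution, linear in $v^0$, with $v(-1)=v^0$ and $|z(t)|_{\ell^2}\le Cne^{-\lambda t}|v^0|_{\ell^2}$.

We fix $\lambda>0$, independent of $b$, such that $\lambda\le\kappa/2$ and such that the eigenvalues of $\cA_\infty$ on the modes $|\xi|>\xi_0$ are at most $-\lambda$. On these modes, \eqref{eq.Ainf} and Gronwall's lemma show that every solution satisfies $|\hat z(t)|\le Ce^{-\lambda t}|\hat z(-1)|$, and we take $\hat w(-1)=0$. On the modes $0<|\xi|\le\xi_0$, we take the appropriate multiple of the solution from Claim 1 and use $|\xi|\ge2\pi/n$. The mode $\xi=0$ is absent.

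{\bf Claim 3:} The equation $\dot z=\cA z+\varphi$ has a solution, linear in $\varphi$, with $\sum_jv_j=0$ and $|z(t)|_{\ell^2}\le C\sqrt n\,e^{-\lambda t}\|\varphi\|_*$.

Let $\Pi$ be the spectral projection of $\cA_\infty$ onto the eigenvalues $\le-\lambda$. For $t\ge t_*$, we solve
\[
z(t)=\int_{t_*}^te^{(t-\tau)\cA_\infty}\Pi\tilde\varphi\,d\tau-\int_t^\infty e^{(t-\tau)\cA_\infty}(1-\Pi)\tilde\varphi\,d\tau,\qquad\tilde\varphi:=(\cA-\cA_\infty)z+\varphi.
\]
Since $\cA_\infty$ is uniformly similar to a symmetric operator, both kernels are bounded by $Ce^{-\lambda(t-\tau)}$ on their domains of integration. By \eqref{eq.Ainf}, the right-hand side is a contraction in the norm $\sup e^{\lambda t}|z|_{\ell^2}$ if $t_*$ is a sufficiently large constant. We continue the solution to $[-1,t_*]$ and estimate it there by Gronwall's lemma. The sum $\sum_jv_j$ is constant in time and tends to zero, so it vanishes.

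To finish, we add to the solution of Claim 3 the solution of Claim 2 which corrects $v(-1)$, and take the real part.
\end{proof}

\subsection{Nonlinear equation}

The next proposition is one step of the backward cascade. It doubles the number of distinct points and removes the whole error, including its long waves, at a rate independent of $n$.

\begin{proposition}\label{prop.step}
There are $c_0\in(0,1)$ and $C_0,\lambda>0$, independent of $n$ and $b$, such that the following holds. Let $v^0\in\R^n$ with $\sum_jv_j^0=0$ and $|v^0|_\infty\le c_0n^{-2s-4}$. Then \eqref{eq.chain} has a solution on $[0,\infty)$ with
\[
x_{2j}(0)=x_{2j+1}(0)=2j+1+v_j^0,
\]
which satisfies, for all $t\ge0$,
\[
\max_i\big|x_i(t)-i-\tfrac12\big|\le C_0e^{-\lambda t},\qquad\sum_{i=0}^{2n-1}\big(x_i(t)-i-\tfrac12\big)=0.
\]
\end{proposition}

\begin{proof}
We write \eqref{eq.vy} as $\dot z=\cA z+\cR(z)$. For small $\delta>0$, let
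\[
\mathcal Z:=\big\{z\in C([-1,\infty);\R^{2n}):\ |z(t)|_\infty\le\delta e^{-\lambda t}\big\}.
\]
For $z\in\mathcal Z$, we have $|v_j|\le\frac18$ and $\bar y+w_j>Y(\frac32)$, so $\cR(z)$ is defined. Its first component has sum zero. We put
\[
e_j:=q(\bar y+w_j)-q(\bar y),\qquad r_j:=e_j-q'(\bar y)w_j.
\]
The maps $V$ and $H$ vanish at the reference solution and have bounded second derivatives, and $P$ is Lipschitz. Hence
\[
|\cR(z)|_\infty\le C\big(|z|_\infty^2+|e|_\infty^2+|r|_\infty\big).
\]
By Proposition \ref{prop.Y}, the function $q$ is H\"older continuous with exponent $\theta$. If $C'$ is a large constant and $C'\delta\le|t|\le1$, the segment from $\bar y$ to $\bar y+w_j$ stays at distance at least $c|t|$ from $1$. There we can use the bounds for $q'$ and $q''$, and likewise for $t\ge1$. We arrive at
\begin{equation}\label{eq.rem}
|\cR(z)(t)|_\infty\le C\begin{cases}\delta^\theta+\delta|t|^{\theta-1}&\mbox{for }|t|\le C'\delta,\\ \delta^2|t|^{\theta-2}&\mbox{for }C'\delta\le|t|\le1,\\ \delta^2e^{-2\lambda t}&\mbox{for }t\ge1.\end{cases}
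\end{equation}
In particular, $\|\cR(z)\|_*\le C\delta^{1+\theta}$.

By Lemma \ref{lem.control}, the map $z\mapsto S(v^0,\cR(z))$ sends $\mathcal Z$ into itself if
\[
Cn^2\big(|v^0|_\infty+\delta^{1+\theta}\big)\le\delta.
\]
As $2+2/\theta=2s+4$, this holds for $\delta=cn^{-2/\theta}$ if first $c$ and then $c_0$ are chosen small. We equip the closed convex set $\mathcal Z$ with the topology of locally uniform convergence. The map is continuous by \eqref{eq.rem} and dominated convergence. Its image is relatively compact, because the time derivatives are dominated by a fixed locally integrable function. The Schauder--Tychonoff theorem provides a fixed point, which solves \eqref{eq.vy}.

For small $\delta$, we have $y_j(-1)\ge e^\kappa-\delta e^\lambda>1$, so all gaps vanish at $t=-1$. Since $\Gamma$ is bounded, is Lipschitz near $0$ and satisfies $\Gamma(0)=1$, we have $|g_j-1|+|v_j|\le Ce^{-\lambda t}$. The sum $\sum_jv_j=0$ is conserved. A shift of time by one unit gives the assertion.
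\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.fail}]
We choose $C_2$ so large that
\begin{equation}\label{eq.C2}
2C_0e^{-\lambda C_2(\ell+1)}\le c_02^{-(2s+4)(\ell+1)}\qquad\mbox{for all }\ell\ge0,
\end{equation}
and set $t_\ell:=C_2(\ell+1)2^{-\gamma(\ell+1)}$.

We first build a solution of \eqref{eq.part} with force $-K$ in stages $\ell=0,\dots,L-1$. Stage $\ell$ uses $n=2^\ell$ and $b=2n/M$. At its beginning, the particles with $j<n\alpha_1<j+1$ are located at
\[
\Big(\frac{2j+1+v_j^0}{2n},\ \alpha'\Big),
\]
where $v^0$ satisfies the hypotheses of Proposition \ref{prop.step}. For $\ell=0$, we take $v^0=0$. We insert the solution from Proposition \ref{prop.step} into \eqref{eq.embed} and follow it for the time $t_\ell$. In the time variable of the chain, this is $C_2(\ell+1)$. The final configuration has the above form with $2n$ in place of $n$ and with the displacements
\[
v_i^0=2\Big(x_i\big(C_2(\ell+1)\big)-i-\frac12\Big).
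\]
They have sum zero, and by \eqref{eq.C2} they are admissible for stage $\ell+1$.

In the last stage, $2n=M$. We prolong this stage by the time $a/\lambda$, which is $aM^\gamma/\lambda$ for the chain. At its end, Proposition \ref{prop.step} and \eqref{eq.C2} give $|X_\alpha-\alpha|\le e^{-aM^\gamma}$ for all $\alpha$.

The resulting path is continuous and satisfies the equation at all but finitely many times. Reversing time, we obtain a solution of \eqref{eq.part} with the required initial values. It ends on a single hyperplane. This configuration is stationary, and we continue the solution as a constant. For $\ell<L$, the particles lie on at most $2^\ell$ hyperplanes from the time
\[
\frac a\lambda+\sum_{k=\ell}^{L-1}t_k\le Ca+C(\ell+1)2^{-\gamma\ell}
\]
on. For $\ell\ge L$, this is true at all times.

The distance to a union of at most $2^\ell$ hyperplanes $\{x_1=\mathrm{const}\}$ is a $1$-Lipschitz function whose integral over $\T^d$ is at least $2^{-\ell-2}$. So $W_1(\mu_N(t),1)\ge2^{-\ell-2}$ at the times in question. Given $t\in(0,\frac12]$, we take the smallest $\ell$ with $C(\ell+1)2^{-\gamma\ell}\le t/2$. Then $2^{-\ell}\ge c(t/|\log t|)^{1/\gamma}$, and $Ca_M\le t/2$ for large $M$. This proves \eqref{eq.lower}.
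\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.threshold}]
The lattice $\Lambda_M$ is stationary because $K$ is odd. Thus (2) implies (1) by Lemma \ref{lem.pert}. If (2) fails, then $a_M:=\max\{0,M^{-\gamma}\log(1/\eps_M)\}$ tends to zero along a subsequence, and $e^{-a_MM^\gamma}\le\eps_M$. Along this subsequence, the solutions of Theorem \ref{thm.fail} violate (1) for every $T>0$.
\end{proof}

\appendix

\section{Proof of Proposition \ref{prop.f}}\label{app.f}

The $l$-th derivative of each summand of $f$ is bounded by $C_lr^{-l}$ times the summand. This gives $|f^{(l)}|\le C_lr^{-l}f$. Since $b\le1$, we have $b^{d-1}\#\{m:b|m|\le R\}\le C(1+R^{d-1})$. Therefore
\[
f(r)\le C\sum_{k\ge0}r(2^kr)^{-s-1}\big(1+(2^kr)^{d-1}\big)\le C(r^{-s}+r^{-\gamma}).
\]

For the lower bounds, we write $f$ as a positive mixture of exponentials. We use
\[
(r^2+b^2|m|^2)^{-(s+1)/2}=c\int_0^\infty t^{(s-1)/2}e^{-t(r^2+b^2|m|^2)}dt
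\]
and apply Poisson's summation formula in $m$. This yields
\[
f(r)=c\sum_{k\in\Z^{d-1}}\int_0^\infty r\,t^{(\gamma-1)/2}\exp\Big(-tr^2-\frac{\pi^2|k|^2}{b^2t}\Big)dt.
\]
Next, we insert the identities
\[
t^{\gamma/2}=c\int_0^\infty\sigma^{\gamma/2-1}e^{-\sigma/(4t)}d\sigma,\qquad\int_0^\infty r\,t^{-1/2}e^{-tr^2-p^2/(4t)}dt=\sqrt\pi\,e^{-pr}\quad(p\ge0).
\]
All integrands are nonnegative, and we obtain
\[
f(r)=c\sum_{k\in\Z^{d-1}}\int_0^\infty\sigma^{\gamma/2-1}\exp\Big(-r\sqrt{\sigma+4\pi^2|k|^2/b^2}\Big)d\sigma
\]
with $c>0$ independent of $b$. Every term contributes a nonnegative amount to $(-1)^lf^{(l)}$. The term $k=0$ is a fixed positive multiple of $r^{-\gamma}$. \qed

\section{Proof of Proposition \ref{prop.Y}}\label{app.Y}

We write $\asymp$ for two-sided bounds which are uniform in $b$. Let $G_1(g):=G(g)/(1-g)$. This is the mean value of $-G'$ between $g$ and $1$, so $G_1\ge c$ and $G_1(1)=\kappa$. By Proposition \ref{prop.f}, the function $G-2f$ and its derivatives are bounded on $(0,\frac32]$. It follows that $G_1\asymp f$ on $(0,\frac32]$ and that the derivatives of $G_1$ are bounded on $[\frac12,\frac32]$.

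The integrand in the definition of $Y$ equals $(G_1-\kappa)/((1-r)G_1)$. It is therefore smooth and bounded on $(0,\frac32]$. From $Y'=-\kappa Y/G$, we infer
\[
-Y'(g)\asymp\frac1{f(g)},\qquad\Big|\frac{Y''(g)}{Y'(g)}\Big|=\Big|\frac{\kappa+G'(g)}{G(g)}\Big|\le\frac Cg.
\]
In the second estimate, we used $|f'|\le Cf/g$ for $g\le\frac12$ and $\kappa+G'(1)=0$ for $g\ge\frac12$. The first estimate proves the assertions on $Y$. The function $P$ is bounded and tends to zero as $y\uparrow1$. Its derivative $P'=1+\Gamma\,Y''(\Gamma)/Y'(\Gamma)$ is bounded, so $P$ is Lipschitz.

Since $f$ is decreasing and $f(g)\le Cg^{-s}$ on $(0,\frac32]$, integration of $Y'$ gives
\[
cg^{s+1}\le1-Y(g)\le\frac{Cg}{f(g)}.
\]
Hence, for $y<1$,
\[
\Gamma\le C(1-y)^\theta,\qquad|\Gamma'|\le Cf(\Gamma)\le\frac{C\Gamma}{1-y},\qquad|\Gamma''|=\Big|\frac{Y''(\Gamma)}{Y'(\Gamma)}\Big||\Gamma'|^2\le\frac{C\Gamma}{(1-y)^2}.
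\]
We conclude that $|q^{(l)}|\le C\Gamma^2(1-y)^{-l}\le C(1-y)^{\theta-l}$ for $l=0,1,2$. \qed

\end{document}
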